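\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\ic}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Pint}{\Pi_{\mathrm{int}}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short construction of full dimensional tori for NLS]{A short construction of Lagrangian invariant tori for completely resonant nonlinear Schr\"odinger equations}
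\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonlinear Schr\"odinger equations on the circle without external parameters. Bernier and Procesi have shown that they possess small invariant tori on any prescribed infinite set of tangential sites, and in particular Lagrangian ones. We give a short and self-contained proof of their theorem. It consists of a single iteration, each step of which excites at most one mode and solves one fixed point equation. It uses neither a KAM theorem nor parameter dependent Hamiltonians. The twist condition is deduced from a first order bound on the frequencies and from the symmetry of a Hessian matrix.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper deals with small solutions of
\begin{equation}
\label{eq:NLS}
\tag{NLS}
\ic \partial_t u + \partial_x^2 u = f(|u|^2)u, \quad x\in \T=\R/2\pi\Z,
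\end{equation}
where $f$ is real analytic near the origin, $f(0)=0$ and $f'(0)\neq 0$. The linear flow rotates each Fourier coefficient $u_j$ with frequency $j^2$, so it preserves the straight tori
$$
\mathbf{T}_\xi := \{ u \ | \ \forall j\in \Z, \ |u_j|^2=\xi_j \}, \quad \xi\in \R_+^{\Z}.
$$
The problem is to find invariant tori of \eqref{eq:NLS} close to them. The linear frequencies are integers and the equation has no parameter, so non resonance can only come from the dependence of the frequencies on the amplitudes.

\medskip

Kuksin--P\"oschel \cite{KP96} used this dependence to construct finite dimensional tori. With a potential as an external parameter, infinite dimensional tori were obtained by P\"oschel \cite{Pos02}, who excites the modes one after the other, and by Bourgain \cite{Bou05}, who treats all of them at once (see also \cite{BMP21}). Without external parameters, Berti--Biasco \cite{BB11} increased the dimension finitely many times, and Bernier--Gr\'ebert--Robert \cite{BGR24} reached infinite dimension for \eqref{eq:NLS} when the support of $\xi$ is sparse. Bernier--Procesi \cite{BP26} then treated arbitrary supports, including $\Z$. Since then, sparse tori have been constructed for perturbations of the modified KdV equation \cite{WY26} and of the Benjamin--Ono equation \cite{Hua26}.

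\medskip

As far as we know, \cite{BP26} contains the only proof for arbitrary supports. It runs a complete KAM iteration each time the dimension increases. Its Hamiltonians depend in a Lipschitz way on parameters, and they belong to a class of \emph{action-T\"oplitz} series whose stability under Poisson brackets, translations and projections requires a long case analysis. Here we prove the same theorem without any of this. We only use Cauchy's estimates in Banach spaces (see e.g.\ \cite[Appendix A]{PT87}), elementary facts on Hamiltonian flows, the contraction principle and Schur's test.

\subsection*{Notations}
We set $\langle j\rangle=\sqrt{1+j^2}$ and $u_j=\int_\T u(x)e^{-\ic jx}\frac{\dd x}{2\pi}$. For an integer vector $k$, $|k|$ is its $\ell^1$ norm. Vectors indexed by a subset of $\Z$ are extended by zero. We write $A\lesssim B$ if $A\leq CB$ where $C$ depends only on $f$, on the regularity $s$ and on the first site $j_0$ chosen below. The symbol $\lesssim_p$ is defined in Subsection \ref{sub:const}.

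\subsection*{Declaration of AI Use} This paper, including its proofs, was written by an AI system.

\section{Main results}

\subsection{More context}
Fix $s\geq 3$. The phase space is $H^s=H^s(\T;\C)$, with $\|u\|_{H^s}^2=\sum_j\langle j\rangle^{2s}|u_j|^2$. We regard it as a real space with the symplectic form $\varpi_0(u,v)=\Re\sum_j \ic u_j\overline{v_j}$. It contains $\mathbf{T}_\xi$ when $\|\xi\|_{\ell^1_{2s}}:=\sum_j\langle j\rangle^{2s}\xi_j$ is finite. The following notion is taken from \cite{BP26}.

\begin{definition}[Symplectic deformation]
A homeomorphism $\Psi:X\to Y$ between subsets of $H^s$ is a symplectic deformation if there is a continuous map $L:X\to\mathscr{L}(H^s)$, whose values are invertible and symplectic, such that for every $v\in X$
$$
\|\Psi(u)-\Psi(v)-L(v)(u-v)\|_{H^s}=o(\|u-v\|_{H^s}) \quad \text{as } u\to v \text{ in } X.
$$
\end{definition}

\subsection{The result} We prove the following statement, which is \cite[Theorem 2.4]{BP26}.

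\begin{theorem}\label{thm:main}
Let $f$ be real analytic near $0$, with $f(0)=0$ and $f'(0)\neq0$, and let $\cS_\infty\subset\Z$ be infinite. For every sufficiently small $\varepsilon>0$, one can find $\xi\in\ell^1_{2s}(\Z;\R_+)$, a symplectic deformation $\Psi:\mathbf{T}_\xi\to\mathcal{T}\subset H^s$ and $\omega\in\R^{\cS_\infty}$ with the following properties:
\begin{itemize}
\item for every $v\in\mathbf{T}_\xi$, the curve $t\mapsto\Psi\big(\sum_{j\in\cS_\infty}v_je^{-\ic\omega_jt}e^{\ic jx}\big)$ solves \eqref{eq:NLS} for all $t\in\R$,
\item $\mathrm{supp}\,\xi=\cS_\infty$,
\item $\varepsilon^2/4\leq\|\xi\|_{\ell^1_{2s}}\leq2\varepsilon^2$, and $\|\Psi(v)-v\|_{H^s}\leq\varepsilon^{5/4}$ on $\mathbf{T}_\xi$,
\item $|\omega_j-j^2|\leq\varepsilon^{1/4}$ for every $j\in\cS_\infty$.
\end{itemize}
\end{theorem}

\subsection{Comments about the result}
\begin{itemize}
\item For $\cS_\infty=\Z$, the torus $\mathcal{T}$ is full dimensional, or Lagrangian, in the sense of \cite{BP26}.
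\item In our proof, the threshold for $\varepsilon$ depends on $\cS_\infty$ only through its element of smallest modulus, and the amplitudes decay at an explicit doubly exponential rate.
\item The construction of \cite{BP26} also yields a set of amplitudes of large product measure. This is not part of the theorem and we do not prove it.
\end{itemize}

\section{Formalism and discussions about the proof}

\subsection{Hamiltonian formalism}
We treat $u_j^+=u_j$ and $u_j^-=\overline{u_j}$ as independent complex variables, and we call \emph{real} the points where $u^-=\overline{u^+}$. The spaces $H^s_\C\subset\ell^1_\C$ are defined by the norms
$$
\|u\|_{H^s}^2=\frac12\sum_{j,\pm}\langle j\rangle^{2s}|u_j^\pm|^2, \qquad \|u\|_{\ell^1}=\sum_{j,\pm}|u_j^\pm|.
$$
The actions are $I_j=u_j^+u_j^-$. For $\varphi\in\R^\Z$ we write $e^{\ic\varphi}u=(e^{\pm\ic\varphi_j}u_j^\pm)_j$. The vector field of a Hamiltonian $G$ is $(X_G)_j^\pm=\mp\ic\,\partial G/\partial u_j^\mp$ and its flow is $\Phi_G^t$. If $G$ is real at real points, then $\dd G=2\varpi_0(X_G,\cdot)$ there. Equation \eqref{eq:NLS} reads $\partial_tu=X_H(u)$, where
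$$
H=Z_2+P^{(0)},\quad Z_2=\sum_jj^2I_j,\quad P^{(0)}=\int_\T F\big(u^+(x)u^-(x)\big)\frac{\dd x}{2\pi},
$$
$u^\pm(x)=\sum_ju_j^\pm e^{\pm\ic jx}$, $F'=f$ and $F(0)=0$. Since $\ell^1$ is a convolution algebra, $P^{(0)}$ is holomorphic near $0$ in $\ell^1_\C$, and it is $O(\|u\|_{\ell^1}^4)$.

\subsection{Global constants}\label{sub:const}
Let $j_0$ be an element of $\cS_\infty$ of smallest modulus. List the integers as $j_0,j_0+1,j_0-1,j_0+2,\dots$ and let $\cS_p$ be the set of elements of $\cS_\infty$ among the first $p$ of them. Then $\cS_0=\emptyset$, $\cS_1=\{j_0\}$, and
$$
\#(\cS_{p+1}\setminus\cS_p)\leq1,\qquad \cS_{p+1}\subset[-J_p,J_p]\quad\text{where}\quad J_p:=|j_0|+p.
$$
Given a small number $r_0>0$, we set
$$
r_{p+1}=r_p^{100},\qquad \eta_p=10^{-p},\qquad K_p=(\log r_p)^2,\qquad N=1000,\qquad \delta=\tfrac14 .
$$
We write $A\lesssim_pB$ if $A\leq K_p^{C(p+1)}B$ for some $C\lesssim1$. For instance $J_p$ and $\eta_p^{-p}$ are $\lesssim_p1$. Such factors are harmless. Indeed $|\log r_p|=100^p|\log r_0|$, so for given $C,a>0$ and $r_0$ small enough,
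\begin{equation}\label{eq:absorb}
\forall p\geq0,\quad K_p^{C(p+1)}\leq r_p^{-a}.
\end{equation}
We use \eqref{eq:absorb} freely, for finitely many pairs $(C,a)$. \emph{All the statements below hold for $r_0$ smaller than a constant which depends only on $f,s,j_0$.}

\medskip

A finite or infinite sequence of amplitudes $\xi^{(0)}=0,\xi^{(1)},\xi^{(2)},\dots$ is \emph{admissible} if
$$
\xi^{(p+1)}\in\cO_p:=\xi^{(p)}+[r_p^6,2r_p^6]^{\cS_{p+1}}.
$$
Then $\xi^{(p)}$ is supported on $\cS_p$, where its entries are at least $r_{p-1}^6$. If $\xi\in\cO_q$ for some $q\geq p$, or if $\xi=\lim_q\xi^{(q)}$, then
\begin{equation}\label{eq:xi}
\forall j\in\Z,\quad 0\leq\xi_j-\xi_j^{(p)}\leq3r_p^6,\qquad\text{and}\qquad\sum_{j\notin\cS_p}\langle j\rangle^{s+2}\sqrt{\xi_j}\leq r_p^{5/2}.
\end{equation}
The second bound holds because a site $j\in\cS_{n+1}\setminus\cS_n$ satisfies $\xi_j\leq3r_n^6$ and $\langle j\rangle\lesssim_n1$.

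\subsection{Discussions about the proof}

\subsubsection{General strategy}
At step $p$ we work near $\mathbf{T}_{\xi^{(p)}}$. We remove the non integrable monomials which have Fourier order at most $K_p$, degree at most $N$, and are at most cubic in the modes outside $\cS_{p+1}$. On such polynomials there is no loss of domain, so one contraction removes them exactly (Proposition \ref{prop:step}). Next we choose $\xi^{(p+1)}\in\cO_p$ so that the divisors of the following step are not too small (Proposition \ref{prop:sd}). The earlier divisors are never used again, which is why no parameter has to be carried along. Finally we restrict the Hamiltonian to a much smaller domain, on which the next terms to be removed are small (Lemma \ref{lem:zoom}).

Exciting the modes successively is the idea of \cite{Pos02}. Removing the cubic terms, and normalizing to high order in a single mode before exciting it, are ideas of \cite{BGR24}. Using the actions themselves on shrinking domains goes back to \cite{Arn63}. In \cite{Hua26}, too, a mode is added to a torus which is only approximately invariant.

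\subsubsection{Twist condition}
To choose $\xi^{(p+1)}$ we need a twist estimate which is uniform in $p$. Bernier--Procesi found the right form for it: up to diagonal terms and terms depending on one index, the entries of the twist matrix decay like $1/\max(\langle i\rangle,\langle j\rangle)$, and Hilbert's inequality applies. We keep this idea. We also use their observation that a divisor with at most three high modes gains one derivative (Lemma \ref{lem:arith}).

We reach this decay in a different way. The twist matrix is a Hessian, hence symmetric, and so it is enough to compare the entries of a same row (Lemma \ref{lem:matrix}). Thus we only need to know that the coefficients of $I_i$ and $I_j$ in the Hamiltonian differ by $O(1/\langle i\rangle)$ when $|j|\geq|i|$. This is a simple relative of the T\"oplitz--Lipschitz and quasi-T\"oplitz properties of \cite{EK10,PX13}. To propagate it, we compare our flow with one which treats the modes $i$ and $j$ in exactly the same way. The only estimate needed for this is the one already used for the contraction.

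\section{Analytic Hamiltonians in partial action-angle variables}

In this section and the next one, $p\geq0$ and an admissible sequence $\xi^{(0)},\dots,\xi^{(p)}$ are given.

\subsection{Domains and projections}
The variables of level $p$ are $(\theta,y,z)$, where
$$
u_j^\pm=\big(\xi_j^{(p)}+y_j\big)^{1/2}e^{\pm\ic\theta_j}\quad(j\in\cS_p),\qquad z=(u_j^\pm)_{j\notin\cS_p}.
$$

\begin{definition}[Domains and Hamiltonians]
Let $\cA_p(a,b,c)\subset\ell^1_\C$ be the open set where $|\Im\theta_j|<a$ and $|y_j|<b$ for all $j\in\cS_p$, and $\|z\|_{\ell^1}<c$. For $t=1,2,3$ we set
$$
\cA_p^t=\cA_p(\eta_p+t/K_p,\,tr_p^3,\,tr_p^2).
$$
We denote by $\mathscr{H}_p^t$ the space of bounded holomorphic functions on $\cA_p^t$ which are real at real points and invariant under $u\mapsto e^{\ic\varphi}u$ whenever $\varphi_j$ is an affine function of $j$. Its norm is $|G|_{p,t}=\sup_{\cA_p^t}|G|$.
\end{definition}

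Restricted to finitely many modes, such a function is the sum of its Fourier--Taylor series $\sum G_\fm\fm$, where $\fm=e^{\ic k\cdot\theta}y^mz^\alpha$. By density, identities between Hamiltonians can be checked on these coefficients. The \emph{degree} of $\fm$ is $|m|+|\alpha|$ and its \emph{weight} is $3|m|+2|\alpha|$. Its \emph{charge} is the vector $\kappa\in\Z^\Z$ such that $\fm(e^{\ic\varphi}u)=e^{\ic\kappa\cdot\varphi}\fm(u)$. The restriction of $\kappa$ to $\cS_p$ is $k$. By invariance, $G_\fm=0$ unless
\begin{equation}\label{eq:mass}
\sum_j\kappa_j=\sum_jj\kappa_j=0.
\end{equation}

\begin{definition}[Terms to be removed]
Let $\mathcal{M}_p$ be the set of monomials of degree at most $N$, with $|k|\leq K_p$, which are at most cubic in $(u_j^\pm)_{j\notin\cS_{p+1}}$ and whose charge is non zero and satisfies \eqref{eq:mass}. Let $\mathcal{K}_p$ be the set of their charges. We denote by $\mathscr{P}_p$ the real Banach space of series $Q=\sum_{\fm\in\mathcal{M}_p}Q_\fm\fm$ in which conjugate monomials have conjugate coefficients and
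$$
\|Q\|_p:=\sup_\fm|Q_\fm|\,e^{\eta_p|k|}\,r_p^{3|m|+2|\alpha|}<\infty.
$$
We set $\Pi_pG=\sum_{\fm\in\mathcal{M}_p}G_\fm\fm$.
\end{definition}

\begin{lemma}\label{lem:poly}
For $G\in\mathscr{H}_p^1$ we have $\|\Pi_pG\|_p\lesssim|G|_{p,1}$. Every $Q\in\mathscr{P}_p$ belongs to $\mathscr{H}_p^3$, and on $\cA_p^3$
$$
|Q|+\|\partial_\theta Q\|_{\ell^\infty}+r_p^3\|\partial_yQ\|_{\ell^\infty}+r_p^2\|\partial_zQ\|_{\ell^1}\lesssim_p\|Q\|_p.
$$
If moreover $\|z\|_{H^s}\leq r_p^2$, then $r_p^2\|\partial_zQ\|_{H^s}\lesssim_p\|Q\|_p$.
\end{lemma}

\begin{proof}
A monomial of $\mathcal{M}_p$ involves at most $N$ components of $z$. Cauchy's estimate with radius $r_p^2/N$ in each of them gives $\|\Pi_pG\|_p\leq N^N|G|_{p,1}$.

There are $\lesssim_p1$ possible values of $(k,m,|\alpha|)$. On $\cA_p^3$ we have $|e^{\ic k\cdot\theta}|\leq e^3e^{\eta_p|k|}$ and $\sum_{|\alpha|=d}|z^\alpha|\leq\|z\|_{\ell^1}^d$. This bounds $Q$, $\partial_\theta Q$ and $\partial_yQ$. Set $\zeta_l=r_p^{-2}(|z_l^+|+|z_{-l}^-|)$. The second relation in \eqref{eq:mass} gives
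$$
r_p^2\,|\partial_{z_j^\pm}Q|\lesssim_p\|Q\|_p\sum_{|k|\leq K_p}\ \sum_{0\leq d<N}\zeta^{*d}\Big(\mp j-\sum_llk_l\Big),
$$
where $\zeta^{*d}$ is the $d$-th convolution power. The last two bounds follow, because $\ell^1$ and $H^s$ are convolution algebras and $|\sum_llk_l|\lesssim_p1$.
\end{proof}

The average $\Pint G(u)=\int_{\T^\Z}G(e^{\ic\varphi}u)\,\dd\varphi$, taken for the Haar probability measure, keeps the monomials of zero charge. We regard it as a function of the actions and write $\partial_j=\partial/\partial I_j$.

\begin{lemma}\label{lem:cauchy}
Let $G\in\mathscr{H}_p^1$ and let $\xi$ be finitely supported and satisfy \eqref{eq:xi}. The partial derivatives of order $n\leq3$ of $\Pint G$ at $I=\xi$ are $\lesssim r_p^{-4n}|G|_{p,1}$.
\end{lemma}

\begin{proof}
As a function of finitely many actions, $\Pint G$ is holomorphic and bounded by $|G|_{p,1}$ on the set where $|I_j-\xi_j^{(p)}|<r_p^3$ for $j\in\cS_p$ and $2\sum_{j\notin\cS_p}|I_j|^{1/2}<r_p^2$. By \eqref{eq:xi}, we can move any three coordinates of $\xi$ by $r_p^4/100$ without leaving this set.
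\end{proof}

\subsection{Comparison of two high modes}

\begin{definition}[Defect]
A pair of distinct integers $(i,j)$ is \emph{high} at level $p$ if $|j|\geq|i|>J_p$. For such a pair we set
$$
D_{ij}G=I_i\,\big(\partial_{u_i^+}\partial_{u_i^-}G-\partial_{u_j^+}\partial_{u_j^-}G\big)\big|_{u_i^\pm=u_j^\pm=0}.
$$
Taking suprema over these pairs, we define
$$
|G|_{p,t}^\sharp=|G|_{p,t}+\sup\,\langle i\rangle|D_{ij}G|_{p,t},\qquad\|Q\|_p^\sharp=\|Q\|_p+\sup\,\langle i\rangle\|D_{ij}Q\|_p.
$$
\end{definition}

\begin{lemma}\label{lem:defect}
The operator $D_{ij}$ has norm at most $2$ on $\mathscr{H}_p^t$. It commutes with $\Pi_p$ and with the multiplication of the coefficients by any function of the charge, in particular with $\Pint$. It annihilates $\int_\T g(u^+(x)u^-(x))\,\dd x$ for every analytic function $g$.
\end{lemma}

\begin{proof}
Evaluate $G$ at the point obtained from $u$ by setting mode $i$ equal to $(e^{\ic a}u_i^+,e^{\ic b}u_i^-)$ and mode $j$ equal to $0$. The coefficient of $e^{\ic(a+b)}$ in this function of $(a,b)\in\T^2$ is the first term of $D_{ij}G(u)$. The second term is obtained in the same way after exchanging the two modes of that point, which preserves the domain. This gives the bound.

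If $\fm$ does not involve the modes $i,j$, the coefficient of $\fm I_i$ in $D_{ij}G$ is $G_{\fm I_i}-G_{\fm I_j}$, and all the other coefficients vanish. The monomials $\fm I_i$ and $\fm I_j$ have the same charge. Since $i,j\notin\cS_{p+1}$, they are both in $\mathcal{M}_p$ or both outside. This gives the commutations. Finally, $\partial_{u_j^+}\partial_{u_j^-}\int g(u^+u^-)=\int(g'+u^+u^-g'')$ does not depend on $j$.
\end{proof}

\subsection{A zoom}
Given $\xi^{(p+1)}\in\cO_p$, let $\Lambda P$ denote the first order Taylor polynomial of $\Pint P$, with respect to the actions, at $I=\xi^{(p+1)}$.

\begin{lemma}[Zoom]\label{lem:zoom}
We have $\cA_{p+1}^3\subset\cA_p^1$. If $P\in\mathscr{H}_p^1$ and $\Pi_pP=0$, then
$$
|P-\Lambda P|_{p+1,3}^\sharp\leq r_{p+1}^{6-\delta}\,|P|_{p,1}^\sharp\qquad\text{and}\qquad\|\Pi_{p+1}P\|_{p+1}^\sharp\leq r_{p+1}^{8-\delta}\,|P|_{p,1}^\sharp.
$$
\end{lemma}

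\begin{proof}
We have the inclusions
$$
\cA_{p+1}^3\subset\mathcal{B}:=\cA_{p+1}(\eta_p/2,r_p^9,r_p^6)\subset\mathcal{E}:=\cA_p(\eta_p/2,10r_p^4,10r_p^3)\subset\cA_p^1.
$$
For the middle one, note that the angles do not depend on the level, and that on $\mathcal{B}$ the new mode, if there is one, satisfies $|u_j^\pm|\leq3r_p^3$.

If $(i,j)$ is high at level $p+1$, then $D_{ij}$ commutes with $\Pi_p$ and $\Pi_{p+1}$. It also commutes with $\Lambda$, because $\xi_i^{(p+1)}=\xi_j^{(p+1)}=0$. So it is enough to prove the estimates without $\sharp$ and to apply them to $P$ and to $D_{ij}P$. We assume that $|P|_{p,1}=1$.

Let $P_3$ be the Taylor polynomial of degree $3$ of $P$ in $(u_j^\pm)_{j\notin\cS_{p+1}}$, and let $B=P_3-\Pint P_3$. Cauchy's estimate gives $|P_3|_{p,1}\leq4$ and $|B|_{p,1}\leq8$. We have
\begin{equation}\label{eq:split}
P-\Lambda P=B+(P-P_3)+(\Pint P_3-\Lambda P).
\end{equation}

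\noindent\emph{$\bullet$ Step 1: the first term.} The part of $B$ of Fourier index $k$ and degree $d$, at level $p$, is bounded on $\mathcal{E}$ by $8e^{-\eta_p|k|/2}(10r_p)^d$. Since $\Pi_pP=0$, it vanishes unless $|k|>K_p$ or $d>N$. Therefore
$$
\sup_{\mathcal{E}}|B|\lesssim_pe^{-\eta_pK_p/4}+r_p^N\leq2r_p^N,\qquad\text{and so}\qquad|B|_{p+1,3}\leq r_{p+1}^9.
$$

\noindent\emph{$\bullet$ Step 2: the other terms.} We now use the variables of level $p+1$. Let $(\theta,y,z)\in\cA_{p+1}^3$ and $T=r_p^3/(2r_{p+1})$. Then $(\theta,\tau^3y,\tau^2z)\in\mathcal{B}$ for all complex $|\tau|\leq T$, and expanding in $\tau$ sorts the monomials by weight. Those of $P-P_3$ have weight at least $8$. Those of $\Pint P_3$ which have weight less than $6$ add up to $\Lambda P$. Cauchy's estimate in $\tau$ gives
$$
|P-P_3|_{p+1,3}\lesssim T^{-8}\lesssim r_{p+1}^8r_p^{-24},\qquad|\Pint P_3-\Lambda P|_{p+1,3}\lesssim T^{-6}\lesssim r_{p+1}^6r_p^{-18}.
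$$
Since $r_{p+1}^{-\delta}=r_p^{-25}$, the first estimate follows from \eqref{eq:split}. The second one follows from Lemma \ref{lem:poly}, because $\Pi_{p+1}P=\Pi_{p+1}(B+P-P_3)$.
\end{proof}

\section{Twist condition and small divisors}

For a charge $\kappa\neq0$ we set $\mu(\kappa)=\max\{\langle j\rangle\ |\ \kappa_j\neq0\}$ and $\Omega(\kappa)=\sum_jj^2\kappa_j$.

\begin{definition}[Non resonance]
A vector $\omega\in\R^\Z$ is \emph{non resonant at level $p$} if $|\omega_j-j^2|\leq r_0^3$ for all $j$, and
$$
\forall\kappa\in\mathcal{K}_p,\quad|\kappa\cdot\omega|\geq r_p^\delta\,\mu(\kappa).
$$
\end{definition}

The goal of this section is the following proposition.

\begin{proposition}[Choice of the next amplitudes]\label{prop:sd}
For $0\leq q\leq p$, let $R^{(q)}\in\mathscr{H}_q^1$ satisfy $|R^{(q)}|_{q,1}^\sharp\leq r_q^9$. Set
$$
Z=\Pint\Big(P^{(0)}+\sum_{q\leq p}R^{(q)}\Big)\qquad\text{and}\qquad\omega_j(\xi)=j^2+\partial_jZ(\xi).
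$$
Then there is $\xi\in\cO_p$ such that $\omega(\xi)$ is non resonant at level $p+1$.
\end{proposition}

\subsection{Preparatory lemmas}
The first assertion of the next lemma is a variant of the gain of one derivative in \cite[Section 6]{BP26}.

\begin{lemma}\label{lem:arith}
Every $\kappa\in\mathcal{K}_p$ satisfies $\mu(\kappa)\lesssim_p1+|\Omega(\kappa)|$. If moreover $\kappa$ vanishes on $\cS_p$, then $\Omega(\kappa)\neq0$.
\end{lemma}

\begin{proof}
Write the restriction of $\kappa$ to $\Z\setminus\cS_{p+1}$ as a sum $\sum_{l\leq n}\sigma_le_{a_l}$ of $n\leq3$ signed basis vectors, without cancellation. Given $h\in\Z$, set $b_l=a_l-h$, $A=\sum\sigma_lb_l$ and $E=\sum\sigma_lb_l^2$. We claim that
\begin{equation}\label{eq:arith}
\forall l\leq n,\quad|b_l|\leq2A^2+|E|.
\end{equation}
This is clear if the signs are all equal. Up to a global sign and to the order, two cases remain. If the signs are $(+,-)$, then $A=b_1-b_2\neq0$ and $E=A(b_1+b_2)$, so $2|b_l|\leq|A|+|E|$. If they are $(+,+,-)$, the integers $c_1=b_3-b_1$ and $c_2=b_3-b_2$ are non zero and $2c_1c_2=A^2-E$. Hence $|c_1|+|c_2|\leq A^2+|E|$, and \eqref{eq:arith} follows from $(b_1,b_2,b_3)=(A+c_2,A+c_1,A+c_1+c_2)$.

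Take $h=0$. By \eqref{eq:mass} we have $|A|\lesssim_p1$, and $|E-\Omega(\kappa)|\lesssim_p1$. This proves the first assertion.

Now assume that $\kappa$ vanishes on $\cS_p$ and that $\Omega(\kappa)=0$. Choose $h\in\cS_{p+1}$ such that $\kappa$ vanishes on $\cS_{p+1}\setminus\{h\}$. By \eqref{eq:mass}, $A=\sum_j(j-h)\kappa_j=0$ and $E=\sum_j(j-h)^2\kappa_j=0$. Since $a_l\neq h$, \eqref{eq:arith} forces $n=0$. Then $\kappa=0$ by \eqref{eq:mass}, a contradiction.
\end{proof}

\begin{lemma}[Symmetric matrices with almost constant rows]\label{lem:matrix}
Let $(B_{ij})_{i,j\in\Z}$ be a real symmetric matrix with entries bounded by $\beta$, such that
\begin{equation}\label{eq:rows}
|B_{li}-B_{lj}|\leq\beta/\langle i\rangle\quad\text{whenever}\quad|j|\geq|i|\ \text{ and }\ l\notin\{i,j\}.
\end{equation}
If $k,\kappa$ are finitely supported and $\sum_j\kappa_j=0$, then
$$
|k\cdot B\kappa|\lesssim\beta\Big(\|k\|_{\ell^2}+\Big|\sum_ik_i\Big|\Big)\|\kappa\|_{\ell^2}.
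$$
\end{lemma}

\begin{proof}
Choose integers $b>a>0$ such that both supports lie in $(-a,a)$. For $|i|,|j|<a$, set
$$
E_{ij}:=(B_{ij}-B_{ia})-(B_{bj}-B_{ba})=(B_{ji}-B_{jb})-(B_{ai}-B_{ab}).
$$
The two expressions agree by symmetry. If $i\neq j$, the first is at most $2\beta/\langle j\rangle$ in modulus and the second at most $2\beta/\langle i\rangle$. Thus $|E_{ij}|\leq2\beta/\max(\langle i\rangle,\langle j\rangle)$ off the diagonal, while $|E_{ii}|\leq4\beta$. Since
$$
\sum_j\frac{\langle j\rangle^{-1/2}}{\max(\langle i\rangle,\langle j\rangle)}\lesssim\langle i\rangle^{-1/2},
$$
Schur's test shows that $E$ has norm $\lesssim\beta$ on $\ell^2$. Finally, because $\sum_j\kappa_j=0$,
$$
k\cdot B\kappa=k\cdot E\kappa+\Big(\sum_ik_i\Big)\sum_j(B_{bj}-B_{ba})\kappa_j,
$$
and the last sum is $\lesssim\beta\|\kappa\|_{\ell^2}$ by \eqref{eq:rows} and the Cauchy--Schwarz inequality.
\end{proof}

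\subsection{Proof of Proposition \ref{prop:sd}}
Every $\xi\in\cO_p$ satisfies \eqref{eq:xi} at each level $q\leq p$. Since $|P^{(0)}|_{0,1}\lesssim r_0^8$, Lemma \ref{lem:cauchy} gives $|\omega_j(\xi)-j^2|\leq r_0^3$ on $\cO_p$.

\medskip

\noindent\emph{$\bullet$ Step 1: the Hessian of $Z$.} As in \cite{KP96}, the quartic part $\frac{f'(0)}2\int(u^+u^-)^2\frac{\dd x}{2\pi}$ of $P^{(0)}$ has average $f'(0)\big((\sum I_j)^2-\frac12\sum I_j^2\big)$. By Lemma \ref{lem:defect}, the rest of $P^{(0)}$ has norm $|\cdot|_{0,1}^\sharp\lesssim r_0^{12}$, and we include it in $R^{(0)}$. Hence, for $\xi\in\cO_p$,
$$
\partial_i\partial_jZ(\xi)=f'(0)(2-\mathbf{1}_{i=j})+B_{ij},\qquad B_{ij}=\sum_{q\leq p}\partial_i\partial_jW_q(\xi),\qquad W_q=\Pint R^{(q)}.
$$
We claim that $B$ satisfies the assumptions of Lemma \ref{lem:matrix} with $\beta=r_0^{1/2}$. It is symmetric, and Lemma \ref{lem:cauchy} gives $|\partial_i\partial_jW_q(\xi)|\lesssim r_q$. So it is enough to prove that, for distinct $i,j,l$ with $|j|\geq|i|$,
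\begin{equation}\label{eq:W}
|\partial_l(\partial_i-\partial_j)W_q(\xi)|\lesssim_qr_q/\langle i\rangle.
\end{equation}
If $|i|\leq J_q$, this follows from the previous bound. Otherwise $(i,j)$ is high at level $q$. Let $\xi'$ be obtained from $\xi$ by replacing $\xi_i$ and $\xi_j$ by $0$. The segment $[\xi',\xi]$ satisfies \eqref{eq:xi} at level $q$. Since
$$
\Pint D_{ij}R^{(q)}=D_{ij}W_q=I_i\,(\partial_i-\partial_j)W_q\big|_{I_i=I_j=0},
$$
Lemma \ref{lem:cauchy} gives
$$
|\partial_l(\partial_i-\partial_j)W_q(\xi')|=|\partial_l\partial_i\Pint D_{ij}R^{(q)}(\xi')|\lesssim r_q/\langle i\rangle.
$$
On the segment, the third derivatives of $W_q$ are $\lesssim r_q^{-3}$, and $\xi_i+\xi_j\leq2r_q^5/\langle i\rangle$ by \eqref{eq:xi}. So passing from $\xi'$ to $\xi$ costs $\lesssim r_q^2/\langle i\rangle$. This proves \eqref{eq:W}.

\medskip

\noindent\emph{$\bullet$ Step 2: twist.} Let $\kappa\in\mathcal{K}_{p+1}$ and let $k$ be its restriction to $\cS_{p+1}$. Then $|\kappa-k|\leq N$, so $|\sum k_i|\leq N$ by \eqref{eq:mass}. If $k\neq0$, Lemma \ref{lem:matrix} gives $|k\cdot B\kappa|\lesssim r_0^{1/2}\|k\|_{\ell^2}^2$. Therefore, on $\cO_p$,
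\begin{equation}\label{eq:twist}
\big|k\cdot\nabla_\xi(\kappa\cdot\omega)\big|=\big|-f'(0)\|k\|_{\ell^2}^2+k\cdot B\kappa\big|\geq\tfrac12|f'(0)|\,\|k\|_{\ell^2}^2.
\end{equation}

\medskip

\noindent\emph{$\bullet$ Step 3: choice of $\xi$.} If $|\Omega(\kappa)|\geq2r_0^3|\kappa|$, then $\Omega(\kappa)$ is a non zero integer and $|\kappa\cdot\omega|\geq|\Omega(\kappa)|/2$. By Lemma \ref{lem:arith}, the required bound then holds on the whole of $\cO_p$. By the same lemma, this covers the case $k=0$, in which $|\kappa|\leq N$.

The remaining charges satisfy $k\neq0$ and $|\Omega(\kappa)|\lesssim_{p+1}1$, hence $\mu(\kappa)\lesssim_{p+1}1$. Their number is therefore $\lesssim_{p+1}1$. For each of them, by \eqref{eq:twist}, the subset of $\cO_p$ where $|\kappa\cdot\omega|<r_{p+1}^\delta\mu(\kappa)$ meets every line parallel to $k$ in an interval of length $\lesssim_{p+1}r_{p+1}^\delta$. The cube $\cO_p$ has side $r_p^6$ and dimension at most $p+1$. By Fubini's theorem, the union of these subsets has relative volume $\lesssim_{p+1}r_{p+1}^\delta r_p^{-6}=r_{p+1}^{19/100}$. So it does not cover $\cO_p$. \qed

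\section{The loop}

We first state the normal form step. We prove it in the next two subsections and then iterate it.

\begin{proposition}\label{prop:step}
Let $\xi^{(0)},\dots,\xi^{(p)}$ be admissible, let $\omega$ be non resonant at level $p$, and let $G\in\mathscr{H}_p^3$ satisfy
\begin{equation}\label{eq:hyp}
|G|_{p,3}^\sharp\leq r_p^{6-\delta},\qquad\|\Pi_pG\|_p^\sharp\leq r_p^{8-\delta}.
\end{equation}
There are $\chi,Q\in\mathscr{P}_p$ and $R\in\mathscr{H}_p^1$ such that
$$
\Pi_p(G-Q+R)=0,\qquad\|\chi\|_p\leq2r_p^{8-2\delta},\qquad|Q|_{p,1}^\sharp\leq r_p^7,\qquad|R|_{p,1}^\sharp\leq r_p^9,
$$
and
\begin{equation}\label{eq:conj}
(\omega\cdot I+G)\circ\Phi_\chi^1=\omega\cdot I+G-Q+R
\end{equation}
at every point of $\cA_p^1$ whose trajectory $(\Phi_\chi^t)_{0\leq t\leq1}$ is a $C^1$ curve in $H^s_\C$.
\end{proposition}

In the proof we write $r=r_p$ and $\|\cdot\|=\|\cdot\|_p$.

\subsection{Hamiltonian flows}

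\begin{lemma}\label{lem:flow}
Let $\chi,\tilde\chi\in\mathscr{P}_p$ have norm at most $r^5$, let $0\leq t\leq1$ and let $G\in\mathscr{H}_p^3$. Then $\Phi_\chi^t$ maps $\cA_p^1$ into $\cA_p^2$, $G\circ\Phi_\chi^t\in\mathscr{H}_p^1$, and
\begin{equation}\label{eq:flow}
|G\circ\Phi_\chi^t-G\circ\Phi_{\tilde\chi}^t|_{p,1}\lesssim_pr^{-4}\,|G|_{p,3}\,\|\chi-\tilde\chi\|.
\end{equation}
If $(i,j)$ is high and $\tilde\chi=a+c\,(I_i+I_j)$, where the functions $a,c$ do not depend on the modes $i,j$, then
\begin{equation}\label{eq:exact}
D_{ij}(G\circ\Phi_{\tilde\chi}^t)=(D_{ij}G)\circ\Phi_a^t.
\end{equation}
\end{lemma}

\begin{proof}
Lift the angles to $\C^{\cS_p}$ and use the norm
$$
\max\big(K_p\|\theta\|_{\ell^\infty},\ r^{-3}\|y\|_{\ell^\infty},\ r^{-2}\|z\|_{\ell^1}\big).
$$
The sets $\cA_p^1,\cA_p^2,\cA_p^3$ are convex, and each of the last two contains the unit neighborhood of the previous one. The equations of motion are $\dot\theta=-\partial_y\chi$, $\dot y=\partial_\theta\chi$, $\dot z^\pm=\mp\ic\partial_{z^\mp}\chi$. By Lemma \ref{lem:poly}, this holomorphic vector field has norm $\lesssim_pr^{-4}\|\chi\|$ on $\cA_p^3$. In particular its norm is less than $1$, so the flow sends $\cA_p^1$ into $\cA_p^2$. The flow preserves real points and commutes with the symmetries defining $\mathscr{H}_p^1$. By Cauchy's estimate, on $\cA_p^2$ the field is $1$-Lipschitz and $G$ is $|G|_{p,3}$-Lipschitz. Now \eqref{eq:flow} follows from Gr\"onwall's lemma.

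For \eqref{eq:exact}, let $v$ denote the modes other than $i,j$. The flow of $\tilde\chi$ conserves $\mathcal{I}=I_i+I_j$ and multiplies $u_i^\pm$ and $u_j^\pm$ by the same factors $e^{\pm\ic\vartheta(v,\mathcal{I})}$. It sends $v$ to a point $\phi(v,\mathcal{I})$, with $\phi(v,0)=\Phi_a^t(v)$. So, for $l=i$ or $l=j$, the coefficient of $I_l$ in the Taylor expansion of $G\circ\Phi_{\tilde\chi}^t$ in the modes $i,j$ is
$$
(\partial_{u_l^+}\partial_{u_l^-}G)(\Phi_a^t(v),0)+\partial_{\mathcal{I}}\big[G(\phi(v,\mathcal{I}),0)\big]_{\mathcal{I}=0}.
$$
The second term does not depend on $l$. Since $\Phi_a^t$ fixes the mode $i$, subtracting gives \eqref{eq:exact}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}
For $Q\in\mathscr{P}_p$ we set
$$
\cL Q=\sum_{\fm\in\mathcal{M}_p}\frac{\ic\,Q_\fm}{\kappa(\fm)\cdot\omega}\,\fm\in\mathscr{P}_p,\qquad\text{so that}\qquad\|\cL Q\|\leq r^{-\delta}\|Q\|.
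$$
For $\|\chi\|\leq r^5$ we also set
$$
\cR(G,Q,\chi)=G\circ\Phi_\chi^1-G-\int_0^1\big(Q\circ\Phi_\chi^t-Q\big)\,\dd t.
$$
This expression is linear in $(G,Q)$ and vanishes for $\chi=0$. By Lemma \ref{lem:poly} and \eqref{eq:flow}, for all $G\in\mathscr{H}_p^3$ and $Q\in\mathscr{P}_p$,
\begin{equation}\label{eq:R}
|\cR(G,Q,\chi)-\cR(G,Q,\tilde\chi)|_{p,1}\lesssim_pr^{-4}\big(|G|_{p,3}+\|Q\|\big)\|\chi-\tilde\chi\|.
\end{equation}

\noindent\emph{$\bullet$ Step 1: the fixed point.} Let $Q,Q'$ belong to the closed ball of radius $2r^{8-\delta}$ of $\mathscr{P}_p$. The difference $\cR(G,Q,\cL Q)-\cR(G,Q',\cL Q')$ equals
$$
\big[\cR(G,Q,\cL Q)-\cR(G,Q,\cL Q')\big]+\cR(0,Q-Q',\cL Q').
$$
By \eqref{eq:hyp} and \eqref{eq:R}, its norm in $\mathscr{H}_p^1$ is $\lesssim_pr^{2-2\delta}\|Q-Q'\|$. Thus, by Lemma \ref{lem:poly}, the map $Q\mapsto\Pi_pG+\Pi_p\cR(G,Q,\cL Q)$ is $\frac12$-Lipschitz on the ball. It sends $0$ to $\Pi_pG$, so it preserves the ball. Let $Q$ be its fixed point, $\chi=\cL Q$ and $R=\cR(G,Q,\chi)$. Then
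\begin{equation}\label{eq:fixed}
Q=\Pi_pG+\Pi_pR,\qquad\|\chi\|\leq2r^{8-2\delta},\qquad|R|_{p,1}\lesssim_pr^{10-3\delta}.
\end{equation}
Along a trajectory of $\chi$ which is $C^1$ in $H^s_\C$, we have
$$
\frac{\dd}{\dd t}\,\omega\cdot I=\sum_j\omega_j\sum_\fm\ic\,\kappa_j(\fm)\,\chi_\fm\,\fm=-Q.
$$
The double sum converges absolutely, because $\sum_{j,\pm}\langle j\rangle^2|u_j^\pm|<\infty$ for $s\geq3$. Integrating in $t$ gives \eqref{eq:conj}.

\medskip

\noindent\emph{$\bullet$ Step 2: the defect.} Fix a high pair $(i,j)$ and write $D=D_{ij}$. Since $\chi$ is at most cubic in the modes $i,j$, its monomials with $\kappa_i=\kappa_j=0$ add up to $a+bI_i+cI_j$, where $a,b,c$ do not depend on these modes. Set $\tilde\chi=a+c\,(I_i+I_j)$. Both $a$ and $\tilde\chi$ belong to $\mathscr{P}_p$ and have norm at most $\|\chi\|$.

The difference $\chi-\tilde\chi$ consists of $(b-c)I_i=D\chi=\cL DQ$ and of the monomials of $\chi$ with $(\kappa_i,\kappa_j)\neq0$. For the latter $\mu(\kappa)\geq\langle i\rangle$, so non resonance gives
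$$
\|\chi-\tilde\chi\|\leq r^{-\delta}\big(\|DQ\|+\|Q\|/\langle i\rangle\big).
$$
By \eqref{eq:exact},
$$
DR=D\big[\cR(G,Q,\chi)-\cR(G,Q,\tilde\chi)\big]+\cR(DG,DQ,a).
$$
We estimate both terms by \eqref{eq:R}, using Lemma \ref{lem:defect} and \eqref{eq:hyp}:
\begin{align*}
|DR|_{p,1}&\lesssim_pr^{2-2\delta}\Big(\|DQ\|+\frac{r^{8-\delta}}{\langle i\rangle}\Big)+r^{4-2\delta}\Big(\frac{r^{6-\delta}}{\langle i\rangle}+\|DQ\|\Big)\\
&\lesssim r^{2-2\delta}\|DQ\|+\frac{r^{10-3\delta}}{\langle i\rangle}.
\end{align*}
On the other hand, applying $D$ to the identity in \eqref{eq:fixed} gives
$$
\|DQ\|\lesssim\frac{r^{8-\delta}}{\langle i\rangle}+|DR|_{p,1}.
$$
For our fixed pair these norms are finite. Combining the two inequalities, we get $\langle i\rangle|DR|_{p,1}\lesssim_pr^{10-3\delta}$ and $\langle i\rangle\|DQ\|\lesssim r^{8-\delta}$, uniformly in $(i,j)$. Since $10-3\delta>9$ and $8-\delta>7$, the bounds on $|R|_{p,1}^\sharp$ and $|Q|_{p,1}^\sharp$ follow from \eqref{eq:absorb} and Lemma \ref{lem:poly}. \qed

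\subsection{Iteration}\label{sub:iter}
We construct by induction an admissible sequence $(\xi^{(p)})_{p\geq0}$ and Hamiltonians $P^{(p)}\in\mathscr{H}_p^3$ such that
\begin{equation}\label{eq:state}
Z_2+P^{(p)}=\mathrm{constant}+\omega^{(p)}\cdot I+G^{(p)},
\end{equation}
where $\omega^{(p)}$ is non resonant at level $p$ and $G^{(p)}$ satisfies \eqref{eq:hyp}.

For $p=0$ we take $\omega_j^{(0)}=j^2$ and $G^{(0)}=P^{(0)}$. Since $\cS_0=\emptyset$, non resonance follows from Lemma \ref{lem:arith}. The bounds \eqref{eq:hyp} hold because $|P^{(0)}|_{0,3}\lesssim r_0^8$ and $D_{ij}P^{(0)}=0$.

Given the objects of level $p$, Proposition \ref{prop:step} provides $\chi^{(p)},Q^{(p)},R^{(p)}$, and we set
$$
P^{(p+1)}=P^{(p)}-Q^{(p)}+R^{(p)}=P^{(0)}+\sum_{q\leq p}\big(R^{(q)}-Q^{(q)}\big)\in\mathscr{H}_p^1.
$$
Then $\Pi_pP^{(p+1)}=0$. The domains and the sets of high pairs decrease with the level, so
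$$
|P^{(p+1)}|_{p,1}^\sharp\leq|P^{(0)}|_{0,1}+\sum_{q\leq p}2r_q^7\leq1.
$$
Since $\Pint Q^{(q)}=0$, the average of $P^{(p+1)}$ is the function $Z$ of Proposition \ref{prop:sd}. That proposition gives $\xi^{(p+1)}\in\cO_p$ such that $\omega^{(p+1)}:=\omega(\xi^{(p+1)})$ is non resonant at level $p+1$. Now \eqref{eq:state} holds at level $p+1$ with $G^{(p+1)}=P^{(p+1)}-\Lambda P^{(p+1)}$, and this function satisfies \eqref{eq:hyp} by Lemma \ref{lem:zoom}. The induction is complete.

\section{Convergence of the changes of variables}

Let $\xi=\lim_p\xi^{(p)}$, $\Phi_p=\Phi^1_{\chi^{(p)}}$ and $\Psi_p=\Phi_0\circ\dots\circ\Phi_{p-1}$, with $\Psi_0=\Id$. For $t=1,2,3$, let $\cV_p^t$ be the open neighborhood of $\mathbf{T}_\xi$ of radius $tr_p^3$ in $H^s_\C$.

\begin{proposition}\label{prop:cvg}
We have $\cV_p^3\subset\cA_p^1$, and $H\circ\Psi_p=Z_2+P^{(p)}$ on $\cV_p^3$. The maps $\Psi_p$ and $\dd\Psi_p$ converge uniformly on $\mathbf{T}_\xi$ to maps $\Psi$ and $L$. The map $\Psi$ is a symplectic deformation onto its image, with derivative $L$, and $\|\Psi(v)-v\|_{H^s}\leq3r_0^4$. For every $C^1$ curve $\gamma$ in $\mathbf{T}_\xi$,
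\begin{equation}\label{eq:chain}
(\Psi\circ\gamma)'=L(\gamma)\gamma'.
\end{equation}
\end{proposition}

\begin{proof}
\emph{$\bullet$ Step 1: the flows in $H^s$.} Let $u\in\cV_p^3$. For $j\in\cS_p$ we have $r_{p-1}^6\leq\xi_j\leq3r_0^6$. Together with \eqref{eq:xi}, this gives
$$
|y_j|\lesssim r_0^3r_p^3,\qquad|\Im\theta_j|=\tfrac12\big|\log|u_j^+/u_j^-|\big|\lesssim(r_p/r_{p-1})^3,\qquad\|z\|_{\ell^1}\lesssim\|z\|_{H^s}\lesssim r_p^{5/2}.
$$
Hence $u\in\cA_p^1$. For $j\in\cS_p$ we have $\dot u_j^\pm=u_j^\pm\big(\dot y_j/(2I_j)\pm\ic\dot\theta_j\big)$. So, by Lemma \ref{lem:poly}, the field $X_{\chi^{(p)}}:\cV_p^3\to H^s_\C$ is holomorphic and its norm is $\lesssim_pr_p^{-3}\|\chi^{(p)}\|_p$, hence at most $r_p^4$.

Consequently the trajectories starting in $\cV_p^2$ are $C^1$ in $H^s_\C$ and stay in $\cV_p^3$ up to time $1$. Using Cauchy's estimate for the second bound, we get
$$
\|\Phi_p-\Id\|_{H^s}\leq r_p^4\ \text{ on }\cV_p^2,\qquad\|\dd\Phi_p-\Id\|_{\mathscr{L}(H^s_\C)}\leq r_p\ \text{ on }\cV_p^1.
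$$
Since $\cV_{p+1}^3\subset\cV_p^1$, the map $\Psi_p$ is well defined on $\cV_p^3$. There $\|\dd\Psi_p-\Id\|\leq\prod_q(1+r_q)-1\leq\frac12$, and $H\circ\Psi_p=Z_2+P^{(p)}$ by \eqref{eq:conj}, \eqref{eq:state} and induction. As a composition of real Hamiltonian flows, $\Psi_p$ is real and symplectic at real points.

\medskip

\noindent\emph{$\bullet$ Step 2: convergence.} By the mean value inequality, $\Psi_{p+1}-\Psi_p=\Psi_p\circ\Phi_p-\Psi_p$ has norm at most $2r_p^4$ on $\cV_p^2$. By Cauchy's estimate, its differential has norm at most $r_p$ on $\mathbf{T}_\xi$. This gives the uniform convergence, the continuity of $\Psi$ and $L$, and the bound on $\Psi-\Id$. Each $L(v)$ is symplectic, and it is invertible because $\|L(v)-\Id\|\leq\frac12$. Formula \eqref{eq:chain} is the limit of the chain rule for $\Psi_p$.

\medskip

\noindent\emph{$\bullet$ Step 3: $\Psi$ is a symplectic deformation.} As in \cite[Section 8]{BP26}, we join points inside the torus. Given $u,v\in\mathbf{T}_\xi$, write $u=e^{\ic\varphi}v$ with $|\varphi_j|\leq\pi$, and set $\gamma(t)=e^{\ic t\varphi}v$. Then $\|\gamma'\|_{H^s}\leq\frac\pi2\|u-v\|_{H^s}$. By \eqref{eq:chain}, for every $A\in\mathscr{L}(H^s)$,
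$$
\|\Psi(u)-\Psi(v)-A(u-v)\|_{H^s}\leq\frac\pi2\,\|u-v\|_{H^s}\sup_{0\leq t\leq1}\|L(\gamma(t))-A\|.
$$
Since $\pi/4<1$, the choice $A=\Id$ shows that $\Psi$ is bi-Lipschitz. Since $L$ is continuous, the choice $A=L(v)$ gives the required differentiability.
\end{proof}

\section{Proof of the main theorem}

Given a small $\varepsilon>0$, define $r_0$ by $\varepsilon^2=2\langle j_0\rangle^{2s}r_0^6$. We run the iteration of Subsection \ref{sub:iter}, take $\xi,\Psi,L$ from Proposition \ref{prop:cvg}, and set $\mathcal{T}=\Psi(\mathbf{T}_\xi)$.

By admissibility, $\mathrm{supp}\,\xi=\cS_\infty$ and $r_0^6\leq\xi_{j_0}\leq3r_0^6$. By \eqref{eq:xi} at level $1$, the other sites contribute at most $r_1^5$ to $\|\xi\|_{\ell^1_{2s}}$. Hence $\varepsilon^2/2\leq\|\xi\|_{\ell^1_{2s}}\leq2\varepsilon^2$. Since $r_0^3\leq\varepsilon$, we also have $\|\Psi(v)-v\|_{H^s}\leq3r_0^4\leq\varepsilon^{5/4}$.

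We have $|\omega_j^{(p)}-j^2|\leq r_0^3$ for all $j$ and $p$. By a diagonal argument, a subsequence of $(\omega^{(p)})_p$ converges coordinatewise to some $\omega\in\R^\Z$, and $|\omega_j-j^2|\leq r_0^3\leq\varepsilon^{1/4}$. The frequencies of the theorem are its components on $\cS_\infty$.

It remains to identify the dynamics. Let $v\in\mathbf{T}_\xi$ and $w\in H^s$. By \eqref{eq:hyp}, $|G^{(p)}|\leq r_p^5$ on $\cV_p^3$, so $|\dd G^{(p)}(v)w|\leq r_p^2\|w\|_{H^s}$. We differentiate the identity $H\circ\Psi_p=\mathrm{constant}+\omega^{(p)}\cdot I+G^{(p)}$ at $v$ and pass to the limit along the subsequence. This gives
$$
\dd H(\Psi(v))\,L(v)w=\dd(\omega\cdot I)(v)\,w.
$$
By \eqref{eq:xi} we have $v\in H^{s+2}$, so $X_{\omega\cdot I}(v)\in H^s$. Since $L(v)$ is symplectic, the last identity reads
$$
\varpi_0\big(X_H(\Psi(v)),L(v)w\big)=\varpi_0\big(X_{\omega\cdot I}(v),w\big)=\varpi_0\big(L(v)X_{\omega\cdot I}(v),L(v)w\big).
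$$
As $L(v)$ is onto, we obtain $X_H(\Psi(v))=L(v)X_{\omega\cdot I}(v)$ for every $v\in\mathbf{T}_\xi$. Finally, $\gamma(t)=e^{-\ic t\omega}v$ is a $C^1$ curve in $\mathbf{T}_\xi$ with $\gamma'=X_{\omega\cdot I}(\gamma)$. By \eqref{eq:chain}, $(\Psi\circ\gamma)'=X_H(\Psi\circ\gamma)$ on $\R$, which is \eqref{eq:NLS}. Theorem \ref{thm:main} is proved. \qed

\end{document}
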